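\documentclass{llncs}
\usepackage{amsmath,amssymb}

\title{The Number of Slopes in Upward-Planar 1-Bend Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In an \emph{upward-planar 1-bend drawing} of a digraph, each edge consists of at
most two line segments, never descends, and crosses no other edge. We study how
many slopes such drawings need. If all in- and outdegrees are at most $d$, then
$2d-1$ slopes always suffice and $2d-13$ slopes are sometimes necessary. If the
total degree is at most $\Delta$, then $2\Delta-1$ slopes suffice and
$\lfloor(3\Delta-7)/2\rfloor$ are sometimes necessary. This answers in the
negative the question of Bekos, Di~Giacomo, Didimo, Liotta, and Montecchiani
whether every planar $st$-graph has such a drawing with $\Delta$ slopes.

\keywords{upward planarity, planar $st$-graphs, slope number, curve complexity,
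L-drawings}
\end{abstract}

\section{Introduction}

A drawing of a digraph is \emph{upward} if the y-coordinate never decreases
along an edge, and \emph{strictly upward} if it always increases. In a
\emph{$b$-bend drawing}, each edge is a polyline with at most $b$ bends. We are
interested in planar upward 1-bend drawings whose segments have few distinct
slopes. Throughout, $d^-$, $d^+$, and $\Delta$ denote the maximum indegree,
outdegree, and total degree, respectively.

For undirected planar graphs, Keszegh et al.~\cite{kpp} showed that planar
1-bend drawings need at most $2\Delta$ and sometimes at least
$\frac34(\Delta-1)$ slopes. The upper bound was lowered to $\frac32\Delta$ by
Knauer and Walczak~\cite{kw} and, for $\Delta\geq4$, to $\Delta-1$ by Angelini
et al.~\cite{ablm}. Trade-offs between slopes and area were recently examined
in~\cite{bkkp}.

For upward drawings, the number of slopes is traditionally compared with the
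larger of $d^-$ and $d^+$. This is the case for Hasse diagrams with bent
edges~\cite{cpru} and for upward-planar straight-line drawings~\cite{kz}.
Results on upward-planar drawings with bends are stated in terms of $\Delta$.
Series-parallel digraphs have such drawings with one bend per edge and $\Delta$
slopes~\cite{dlm}. Bekos et al.~\cite{bddlm} extended this to all planar
$st$-graphs that have a bitonic $st$-ordering~\cite{gronemann}, and showed that
\emph{two} bends per edge and $\Delta$ slopes suffice for every planar
$st$-graph. They asked whether one bend per edge and $\Delta$ slopes always
suffice. We are not aware of any earlier upper bound in terms of the degree for
upward-planar 1-bend drawings of general planar $st$-graphs.

The same obstacle occurs for \emph{L-drawings}, where an edge is a vertical
segment followed by a horizontal segment, and edges may overlap near a common
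end vertex. A plane $st$-graph has an upward-planar L-drawing exactly if it has
a bitonic $st$-ordering~\cite{chaplick}. Cornelsen and Diatzko~\cite{cd} allow
additional bends and obtain upward confluent orthogonal drawings of all
upward-plane digraphs with three bends per edge. For irreducible
triangulations, they work in a \emph{perturbed} coordinate system whose axes
change from vertex to vertex. In our variant of upward L-drawings, each
edge gets its own perturbed y-axis, and the perturbation is kept in the final
drawing. This makes all additional bends unnecessary.

\paragraph{Our Contribution.}
Every upward-plane digraph has a strictly upward planar 1-bend drawing with at
most $d^-+d^+-1\leq2\Delta-1$ slopes (Theorem~\ref{thm:upper}). There are planar
$st$-graphs that need $\lfloor(3\Delta-7)/2\rfloor$ slopes
(Theorem~\ref{thm:total}). Hence, the answer to the question of Bekos et al.\ is
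negative for every $\Delta\geq9$. For $d^-=d^+=d$, our upper bound is optimal up
to an additive constant, since $2d-13$ slopes may be needed
(Theorem~\ref{thm:tight}). Both lower bounds hold even if horizontal segments
are allowed and both the embedding and the slopes may be chosen for the given
digraph.

\section{Preliminaries}\label{sec:prel}

All digraphs are simple and have at least one edge. A \emph{planar $st$-graph}
is an acyclic digraph with one source and one sink that can be embedded with
both on the outer face. Together with such an embedding it is a \emph{plane
$st$-graph}. Each of its faces is bounded by two directed paths, and those of
the outer face are its \emph{left} and \emph{right boundary}. An
\emph{upward-plane} digraph is a digraph with the embedding of a strictly upward
planar drawing. Every plane $st$-graph is upward-plane~\cite{dt}. By Whitney's
theorem, a 3-connected planar graph has only one rotation system up to
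reflection.

Every edge has a \emph{tail end} and a \emph{head end}. The \emph{out-list} of a
vertex contains the tail ends of its outgoing edges from left to right. Its
\emph{in-list} contains the head ends of its incoming edges from right to left.
Thus, both lists run clockwise.

Consider an upward-planar 1-bend drawing. The \emph{drift} of a segment,
traversed in the direction of its edge, is $\mathrm{d}x/\mathrm{d}y$. It is
$-\infty$ or $+\infty$ for a horizontal segment going left or right,
respectively. A drawing with $k$ slopes has $N\leq k+1$ distinct drifts. The
drift of an end is that of its segment. An end has \emph{rank} $i$ if its drift
is the $i$-th smallest of the $N$ drifts. Drifts strictly increase along every
list. Hence,
\begin{equation}\label{eq:rank}
\begin{gathered}
\text{an end with $i$ predecessors and $j$ successors in its list}\\
\text{has rank at least $i+1$ and at most $N-j$.}
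\end{gathered}
\end{equation}
In particular, its drift is finite if $i,j\geq1$. Since an edge has at most one
bend, a bound on the drifts of its two ends holds for all its segments. Finally,
a map $(x,y)\mapsto(cx+c'y,y)$ with $c>0$ preserves upward planarity, ranks, and
the number of slopes.

\section{Perturbed L-Drawings}\label{sec:upper}

In a \emph{perturbed L-drawing}, the $j$-th outgoing edge of a vertex follows
the upward ray with drift $j$ until it reaches the height of its head, and then
continues horizontally. Edges with a common head may overlap in their horizontal
segments. The point of the perturbation is that two consecutive rays enclose a
wedge. If their origin is far enough below all later vertices, this wedge has
room for everything that must be drawn between them.

In a second step we separate the overlapping segments by giving them nearly
horizontal slopes, as was done for undirected graphs in~\cite{kpp,kw}.

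\begin{theorem}\label{thm:upper}
Every upward-plane digraph with $n$ vertices has an embedding-preserving,
strictly upward, planar 1-bend drawing with at most $d^-+d^+-1$ slopes.
Moreover, the set of slopes depends only on $d^-$, $d^+$, and $n$.
\end{theorem}
\begin{proof}
Take a strictly upward planar drawing in which the vertices $v_1,\dots,v_n$ have
distinct, increasing y-coordinates. Let $E_i$ be the left-to-right sequence of
the edges that cross a horizontal line just above $v_i$, and let $E_0$ be empty.
The incoming edges of $v_i$ are consecutive in $E_{i-1}$. Replacing this
possibly empty block by the outgoing edges of $v_i$ yields $E_i$.

Let $\delta=1/(4d^++4)$ and $y_i=-\delta^i$. We place $v_i$ at height $y_i$ and
associate with its $j$-th outgoing edge the upward ray from $v_i$ with drift
$j$. We maintain the following invariant.
\begin{quote}
At every height in $(y_i,0]$, the rays of $E_i$ are disjoint and appear in the
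order of $E_i$. At every height in $[y_{i+1},0]$, their horizontal distances are
at least $\delta^i/2$.
\end{quote}

If $v_i$ has incoming edges, choose one of them such that at most
$\lfloor(d^--1)/2\rfloor$ of the others are to its left and at most
$\lceil(d^--1)/2\rceil$ are to its right. Place $v_i$ on the ray of this
\emph{middle edge}. If $v_i$ is a source, place it in the gap prescribed by
$E_i$, at distance $\delta^{i-1}/4$ from an adjacent ray, or at $x=0$ if there
is no ray.

In both cases, $v_i$ has horizontal distance at least
$\delta^{i-1}/4=(d^++1)\delta^i$ from each ray that belongs to both $E_{i-1}$
and $E_i$. Between the heights $y_i$ and $0$, the distance of two rays changes
by less than $d^+\delta^i$. So the new rays stay at distance at least $\delta^i$
from the remaining old ones. From height $y_{i+1}$ on, two new rays have
distance at least $y_{i+1}-y_i\geq\delta^i/2$. This proves the invariant.
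Step~$i$ increases the maximum of $|x|$ below height $0$ by at most
$\delta^{i-1}/2$, so $|x|<1$ throughout.

It remains to lead the edges into their heads. Let $M=\delta^{-n-1}$. The middle
edge of $v_i$ is straight. Consider the $j$-th incoming edge to the left of it,
and let $\rho_j(y)$ be the x-coordinate of its ray at height $y$. The edge
follows its ray until it meets the line through $v_i$ with drift $jM$, and then
follows this line. The bend is at most $2/(M-d^+)<y_i-y_{i-1}$ below $v_i$.
Hence, at a height $y\in(y_{i-1},y_i)$ the edge has x-coordinate
\[
\max\{\rho_j(y),\; x(v_i)-jM(y_i-y)\}.
\]
Both terms strictly decrease with $j$, and both are smaller than the
x-coordinate of the middle edge. Moreover, the edge is never to the left of its
own ray. Thus, the order of $E_{i-1}$ is preserved. The incoming edges to the
right of the middle edge are treated symmetrically, with drifts
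$-M,-2M,\dots$

The drawing is therefore planar and has the given embedding. It uses the drifts
$1,\dots,d^+$ and at most $d^--1$ multiples of $M$. \qed
\end{proof}

\section{Bounded Total Degree}\label{sec:total}

With few slopes, a vertex of high degree has little choice for the ranks of its
ends. We use this to force nine inequalities among six vertices that contradict
each other. They form a violation of the classical hexagon closure figure of
three families of parallel lines~\cite{bb}.

\begin{table}[t]
\centering
\caption{The digraph $G_\Delta$. Ends are named after the other end vertex of
their edge in $K$. Omitting all brackets yields $K$. The edge $f$ is the new
edge described by $[1:u't]$.}
\label{tab:gadget}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c@{\quad}l@{\quad}l}
\hline
 & in-list & out-list\\
\hline
$s$  & & $u,\ a,\ [\Delta-4:av'],\ v',\ w'$\\
$u$  & $s$ & $[g:wt],\ w,\ v,\ b,\ [g':ba]$\\
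$v$  & $u$ & $w,\ [\Delta-4:wt],\ t,\ o$\\
$w$  & $v,\ [\Delta-3:uv],\ u$ & $t$\\
$o$  & $v$ & $t,\ [1:u't],\ u',\ [\Delta-6:v'u'],\ a,\ b$\\
$b$  & $u,\ [\Delta-3:uv],\ o$ & $a$\\
$a$  & $s,\ [\Delta-4:su],\ b,\ o$ & $v'$\\
$w'$ & $s$ & $v',\ [\Delta-3:v'u'],\ u'$\\
$v'$ & $w',\ [\Delta-4:sw'],\ s,\ a$ & $u'$\\
$u'$ & $[g:sw'],\ w',\ v',\ o,\ [g':f]$ & $t$\\
$t$  & $u',\ o,\ [\Delta-4:vo],\ v,\ w$ & \\
\hline
\end{tabular}
\end{table}

\begin{theorem}\label{thm:total}
For every $\Delta\geq7$, there is a planar $st$-graph $G_\Delta$ with maximum
degree $\Delta$ and $O(\Delta)$ vertices such that every upward-planar 1-bend
drawing of $G_\Delta$ has at least $\lfloor(3\Delta-7)/2\rfloor$ slopes.
\end{theorem}
\begin{proof}
Let $g=\lfloor(\Delta-5)/2\rfloor\geq1$ and $g'=\Delta-4-g\geq g+1$.

\paragraph{The digraph.}
Let $K$ be the plane $st$-graph on eleven vertices given by
Table~\ref{tab:gadget} without the brackets. The rows are in topological order.
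The outer face is $suwtu'w'$, and the inner faces are
\[
uwv,\ vwt,\ vto,\ otu',\ ou'v'a,\ oab,\ uvob,\ suba,\ sav',\ sv'w',\ w'v'u'.
\]
Two vertices that are non-consecutive on a face share no other face. Hence, $K$
is 3-connected.

A bracket $[j:e]$ in a list of a vertex $p$ stands for $j$ new edges at this
position. They join $p$ to $j$ new subdivision vertices of the edge $e$. They
leave $p$ if the bracket is in the out-list and enter $p$ otherwise. Let
$G_\Delta$ be the result.

In each case, $e$ lies on the face at the position of the bracket. The fan
$[g':f]$ is inserted after $f$. The two fans in the face $suba$ lie on different
sides of the diagonal $ua$. The two fans in the outer face enclose $w$ and $w'$,
respectively. So $G_\Delta$ is plane. The topological order extends to
$G_\Delta$ if we put the subdivision vertices of each edge directly after its
tail. Thus, $G_\Delta$ is a plane $st$-graph. The vertices of $K$ have degree
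$\Delta$, and all others have degree three.

Joining a vertex to a new subdivision vertex of a non-incident edge preserves
3-connectivity~\cite{bg}. So $G_\Delta$ is 3-connected. In an upward-planar
drawing, the outer face contains the points directly below $s$ and directly
above $t$, and only one face of $G_\Delta$ is incident to both $s$ and $t$.
Hence, up to reflection, every such drawing has the lists in
Table~\ref{tab:gadget}.

\paragraph{The ranks.}
Assume that there is an upward-planar 1-bend drawing with fewer than
$\lfloor(3\Delta-7)/2\rfloor=\Delta-1+g$ slopes. Then
$\Delta\leq N\leq\Delta-1+g$. The following twelve edges are not subdivided. The
middle column is read off from Table~\ref{tab:gadget}, and the last column
follows from~\eqref{eq:rank}.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\ \ }l@{\quad}l@{\quad}l}
\hline
& edges & both ends have at least & ranks\\
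\hline
(i)   & $uw,\ w'u',\ oa$      & $g$ predecessors        & $\geq g+1$\\
(ii)  & $vw,\ w'v',\ ot,\ sa$ & $\Delta-2$ successors   & $\leq g+1$\\
(iii) & $ub,\ ou'$            & $g+1$ successors        & $\leq\Delta-2$\\
(iv)  & $ob,\ sv',\ vt$       & $\Delta-3$ predecessors & $\geq\Delta-2$\\
\hline
\end{tabular}
\end{center}
Since $1<g+1<\Delta-2<N$, the drifts of ranks $g+1$ and $\Delta-2$ are finite
and distinct. We may assume that they are $-1$ and $1$. Let $\alpha=y+x$ and
$\beta=y-x$. Then $\alpha$ does not decrease along the edges in~(i) and does not
increase along those in~(ii). Likewise, $\beta$ does not decrease along the
edges in~(iii) and does not increase along those in~(iv).

\paragraph{The contradiction.}
We obtain
\begin{align*}
\alpha(u)&\leq\alpha(w)\leq\alpha(v), &
\beta(u)&\leq\beta(b)\leq\beta(o)\leq\beta(u'),\\
\alpha(v')&\leq\alpha(w')\leq\alpha(u'), &
\beta(v')&\leq\beta(s),\\
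\alpha(t)&\leq\alpha(o)\leq\alpha(a)\leq\alpha(s), &
\beta(t)&\leq\beta(v).
\end{align*}
As $\alpha+\beta=2y$, the outer terms of these six chains add up to
\[
y(u)+y(v')+y(t)\leq y(s)+y(v)+y(u').
\]
However, the drawing is upward, so $y(s)\leq y(u)$ and $y(u')\leq y(t)$. The
tail end of $oa$ is neither first nor last in its list, so it is not horizontal.
Thus, $y(v)\leq y(o)<y(a)\leq y(v')$. The sum of these three inequalities
contradicts the displayed one. \qed
\end{proof}

\section{Bounded In- and Outdegree}\label{sec:tight}

The drawings of Theorem~\ref{thm:upper} use steep slopes at the tails and a
disjoint set of flat slopes at the heads. We now construct a digraph that forces
two disjoint sets of almost $d$ slopes each. In Sect.~\ref{sec:total}, only one
list of each vertex was long. Here both lists may be long, so that we can force
entire directed paths to be x-monotone.

\begin{theorem}\label{thm:tight}
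For every $d\geq14$, there is a planar $st$-graph with in- and outdegrees at
most $d$ such that each of its upward-planar 1-bend drawings has at least
$2d-13$ slopes.
\end{theorem}

We first show how to fill up lists and fix the embedding at the same time. A
list with $j$ ends has $j+1$ \emph{gaps}, including one before its first and one
after its last end.

\begin{lemma}\label{lem:pad}
Let $S$ be a plane $st$-graph with a positive integer assigned to every gap of
every non-empty list. There is a planar $st$-graph $G\supseteq S$ with the
following properties.
\begin{enumerate}
\item Up to reflection, every upward-planar drawing of $G$ induces the given
lists on $S$, and each of these gaps contains exactly the assigned number of new
ends.
\item All other lists of $G$ have at most five ends.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s$ and $t$ be the source and the sink of $S$. Add vertices $s^*,w^*,t^*$,
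the edges $s^*s$ and $tt^*$, the edge $s^*t^*$ to the left of $S$, and the path
$s^*w^*t^*$ to the right of $S$. This gives a biconnected plane $st$-graph $S'$
with a triangular outer face. Each gap of $S$ lies in an inner face of $S'$. Fix
a topological order of $S'$.

We insert a directed path, the \emph{spine}, into each inner face $F$. For each
vertex $p$ of $F$, taken in topological order, the spine has a block of vertices
with an edge to $p$, followed by a block of vertices with an edge from $p$. If
$F$ contains a gap of the in-list or out-list of $p$, then the respective block
has the assigned size. Otherwise it is empty, except that $s^*$ and $w^*$ send
one edge to the spine and $t^*$ receives one edge from it.

The blocks of each side of $F$ occur in the order of that side, so the resulting
digraph $G$ is plane. Putting the two blocks of $p$ directly before and after
$p$ extends the topological order. Every spine starts with an out-neighbor of
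the source of its face and ends with an in-neighbor of its sink. So $G$ is a
plane $st$-graph, and the second property holds.

Every vertex of $F$ is adjacent to the spine of $F$. Hence, contracting the
spines and removing parallel edges yields a triangulation, which is 3-connected.
It follows that, up to reflection, every planar embedding of $G$ induces the
given rotation system on $S'$ and has each spine in its own face. A vertex of
$S$ occurs at most once on each face of $S'$, and it has both incoming and
outgoing edges in $S'$. Since incoming and outgoing edges do not interleave in
an upward drawing, the first property follows. \qed
\end{proof}

\paragraph{Marks.}
A list is \emph{marked} if each of its ends carries a letter L or R, every L
precedes every R, and each letter occurs at most three times. An edge has
\emph{type} XY if its tail end is marked X and its head end is marked Y. The
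marks will force the drift to be negative (L) or positive (R). They thus play a
role similar to the quadrant constraints of windrose planarity~\cite{windrose}.

\paragraph{Combs.}
A \emph{comb} is a plane $st$-graph with marked lists, with source $c$ and sink
$r$. Its right boundary is the single edge $cr$, and its left boundary contains
a distinguished edge $b\ell$. Both edges have type RR. A vertex is \emph{high}
if it can be reached from $\ell$, and \emph{low} if $b$ can be reached from it.

A \emph{row} of combs is formed by identifying the right boundary of each comb
with the distinguished edge of the next one. For the combs defined below, the
result is again a comb, with the distinguished edge of the first one. High and
low vertices of the parts remain high and low. The \emph{joints} of a row are
the vertex $p_0=\ell$ of the first comb and the sinks $p_1,p_2,\dots$ of all its
combs. They appear in this order on the left boundary.

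The comb $U_0$ has the vertices $c,b,\ell,r$, the edges $cb$ and $c\ell$ of type
LL, and the edges $b\ell$, $\ell r$, and $cr$ of type RR. Let $C_j$ be the row
of five copies of $U_j$. To obtain $U_{j+1}$, start with the row
$U_0,C_j,U_0,C_j$. Let $p_0,\dots,p_4$ be its joints and $c_0$ its source. Add
four vertices in the following order.
\begin{enumerate}
\item A vertex $z$ with edges from $p_2,p_3,p_4$ of types RR, LL, RL.
\item A vertex $z'$ with edges from $p_0,p_1,z$ of types RR, LL, RL.
\item The sink $r$ with an edge from $z'$ of type RR.
\item The source $c$ with edges to $c_0,z,z',r$ of types LL, LL, RL, RR.
\end{enumerate}
The edges of the first three steps run along the left boundary, so each is first
in the out-list of its tail. Those of the last step run along the right
boundary, so each is first in the in-list of its head. In particular, the
in-list of $z$ is $c,p_4,p_3,p_2$, and that of $z'$ is $c,z,p_1,p_0$. The
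vertices $z,z',r$ are high and $c$ is low.

In every $U_j$, the out-list of $b$ reads R, the in-list of $\ell$ reads LR, the
out-list of $\ell$ reads R or RR, and the in-list of $r$ reads RR. Thus, all
lists above are indeed marked.

\paragraph{The Digraph.}
Let $q=\lfloor(d-1)/4\rfloor$. Take a row of $2q-1$ copies of $C_d$. From now
on, $b\ell$ denotes the distinguished edge of this row. Add a sink $t$ with an
edge from each of the $2q$ joints, again along the left boundary. The tail end
at the joint $p_i$ is marked L if $i$ is even and R if $i$ is odd. The in-list
of $t$ is not marked. Call this plane $st$-graph $A$. Its left boundary ends
with $b,\ell,t$.

Let $A'$ be a copy of $A$ that is rotated by $\pi$ and has all edges reversed.
Every end keeps its mark and its position in its list. The right boundary of
$A'$ starts with the copies $t',\ell',b'$ of $t,\ell,b$. Place $A'$ to the left
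of $A$ and add the edges
\[
bt' \text{ of type LL},\qquad \ell'\ell \text{ of type RR},\qquad
tb' \text{ of type LL}.
\]
These edges do not cross. They also create no directed cycle: a topological
order lists the low vertices of $A$, then $t'$ and the copies of the high
vertices, then the high vertices and $t$, and finally the copies of the low
vertices. So we obtain a plane $st$-graph $S$. All its non-empty lists are
marked, except for the in-list of $t$ and the out-list of $t'$.

We apply Lemma~\ref{lem:pad} such that every non-empty list of $S$ gets exactly
$d$ ends. Each gap receives one new end, except for one gap that receives all
the rest. In a marked list, this is the gap after all L's and before all R's. In
the two unmarked lists, it is the last gap. Let $G$ be the resulting planar
$st$-graph.

\begin{proof}[of Theorem~\ref{thm:tight}]
Assume that $G$ has an upward-planar 1-bend drawing with at most $2d-14$ slopes.
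Then $N\leq2d-13$. By Lemma~\ref{lem:pad}, we may assume that the lists are as
constructed.

\paragraph{Signs.}
No end of $S$ is first or last in its list in $G$, so no edge of $S$ has a
horizontal segment. An end marked L has at most five predecessors, and hence at
least $d-6$ successors. By~\eqref{eq:rank}, its rank is at most $d-7$. An end
marked R has at least $d-6$ predecessors, so its rank is at least $d-5$. After a
shear, no drift is zero, all ends marked L have negative drift, and all ends
marked R have positive drift. In particular, $x$ decreases along edges of type
LL and increases along edges of type RR.

\paragraph{Heights.}
Let $h=y(\ell)-y(b)>0$. We may assume that $y(t)-y(\ell)\leq h$. Otherwise, the
three edges between $A$ and $A'$ imply
\[
y(\ell')-y(t')\leq y(\ell)-y(b)<y(t)-y(\ell)\leq y(b')-y(\ell').
\]
In that case we rotate the drawing by $\pi$ and reverse all edges. This
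preserves all drifts and exchanges the roles of $A$ and $A'$.

We consider only $A$ from now on. An edge from a low to a high vertex has height
at least $h$. An edge from a high vertex to a high vertex or to $t$ has height
at most $h$.

\paragraph{Widths.}
Let $n(\mu)$ be the number of drifts of the drawing in $[-\mu,\mu]$, and let
$\mu_0>0$ be the smallest absolute value of a drift. If $n(\mu_j)<d-6$, let
$\mu_{j+1}$ be the next larger absolute value of a drift. It is finite, since
there are at least $d-2$ finite drifts. Otherwise, let $\mu_{j+1}=\mu_j$. Then
\begin{equation}\label{eq:steep}
n(\mu_d)\geq d-6.
\end{equation}

The \emph{width} of a comb is the x-coordinate of its sink minus that of the
head of its distinguished edge. Widths add up along a row. We show by induction
that every copy of $U_j$ in $A$ has width at least $\mu_jh/2$. This implies that
\begin{equation}\label{eq:wide}
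\text{every copy of $C_j$ in $A$ has width greater than $2\mu_jh$.}
\end{equation}

In $U_0$, the source has an edge of type LL and an edge of type RR to the two
vertices that define the width. Both edges have height at least $h$, so the
width is at least $2\mu_0h$.

Now consider a copy of $U_{j+1}$, whose width is $x(r)-x(p_0)$. The edges of
types LL and RR and~\eqref{eq:wide} yield
\begin{equation}\label{eq:order}
x(p_0)<x(z')<x(p_1)<x(p_2)<x(z)<x(c)<x(r)
\quad\text{and}\quad x(z)<x(p_3).
\end{equation}
So the width exceeds $x(p_2)-x(p_1)>2\mu_jh$, which suffices if
$\mu_{j+1}=\mu_j$. Assume therefore that $n(\mu_j)<d-6$.

By~\eqref{eq:wide} and~\eqref{eq:order}, each of the edges $p_4z$ and $zz'$ ends
more than $2\mu_jh$ to the left of its tail. Both have height at most $h$, and
their first segments go to the right. Hence, their head ends have drift less
than $-\mu_j$. The head ends of $cz$ and $cz'$ precede these ends in their
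lists, so they have drift at most $-\mu_{j+1}$.

In the out-list of $c$, exactly three ends precede $cz$ and exactly three follow
$cz'$. The $d-6$ ends from $cz$ to $cz'$ cannot all have their drifts in
$[-\mu_j,\mu_j]$. This leaves two cases.
\begin{itemize}
\item \emph{The tail end of $cz$ has drift at most $-\mu_{j+1}$.} Then this
bound holds for the whole edge. So $x(c)-x(z)\geq\mu_{j+1}h$, and we are done
by~\eqref{eq:order}.
\item \emph{The tail end of $cz'$ has drift at least $\mu_{j+1}$.} Then $cz'$
has a bend $m$, which is its rightmost point. One of its two segments has height
at least $h/2$. So $m$ is at least $\mu_{j+1}h/2$ to the right of $c$ or of
$z'$, and hence of $p_0$. The edge $cr$ starts to the right of $cz'$, does not
cross it, and ends above $z'$. It therefore passes to the right of $m$. Since it
has type RR, we get $x(r)>x(m)\geq x(p_0)+\mu_{j+1}h/2$.
\end{itemize}
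This completes the induction.

\paragraph{Counting.}
Let $\mu=\mu_d$ and consider two joints $p_{2i},p_{2i+1}$ of the row that
defines $A$. The edge $p_{2i}t$ starts to the left and the edge $p_{2i+1}t$
starts to the right. If both head ends had their drifts in $[-\mu,\mu]$, then
\[
x(t)-x(p_{2i})\leq\mu h\quad\text{and}\quad x(p_{2i+1})-x(t)\leq\mu h,
\]
contradicting~\eqref{eq:wide}.

These pairs of ends occupy the positions $\{2,4\},\{6,8\},\dots,\{4q-2,4q\}$ in
the in-list of $t$, which has length $d\leq4q+4$. So any seven consecutive
positions contain a pair. The ends with drift in $[-\mu,\mu]$ are consecutive,
and thus there are at most six of them. Hence, at least $d-6$ drifts lie outside
$[-\mu,\mu]$. Together with~\eqref{eq:steep}, this gives $N\geq2d-12$, a
contradiction. \qed
\end{proof}

\section{Conclusion and Future Work}

For upward-planar digraphs with in- and outdegrees at most $d$, the worst-case
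number of slopes in an upward-planar 1-bend drawing is $2d-O(1)$. In terms of
the total degree, $\Delta$ slopes do not suffice, whereas they do if a second
bend per edge is allowed~\cite{bddlm}. For this parameter, we did not determine
the leading constant, which lies between $\frac32$ and $2$.

The drawings of Theorem~\ref{thm:upper} have exponentially small details, and
their flat slopes depend on the number of vertices. We do not know whether, for
each $\Delta$, a single finite set of slopes suffices for all planar $st$-graphs
of maximum degree $\Delta$. It is also open whether $O(\Delta)$ slopes and one
bend per edge can be achieved in polynomial area.

\end{document}
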